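\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\st}{star}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\title[Outer automorphisms of graph products with central vertices]{Residual properties of outer automorphism groups of graph products with central vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

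\keywords{graph products, direct products, outer automorphisms, residual finiteness, topological full groups.}
\subjclass[2020]{20E26, 20E36, 20F28, 20F65, 37B10}

\begin{document}

\begin{abstract}
Let $G$ be a graph product of finitely many finitely generated residually finite groups. Ferov proved that $\Out(G)$ is residually finite if the groups at the central vertices are inner automorphism separable. We determine how far this condition can be removed. We show that $\Out(G)$ is residually finite if and only if the same holds for the direct product of the central vertex groups. If no two of these groups share infinitely many perfect direct factors, this happens if and only if each of them has residually finite outer automorphism group. The proviso cannot be dropped: we construct finitely generated residually finite groups $A,B$ such that $\Out(A)$ and $\Out(B)$ are residually finite and $\Out(A\times B)$ is not, which answers a question of Ferov. For residually $p$-finite vertex groups no proviso is needed: $\Out(G)$ is virtually residually $p$-finite if and only if $\Out(G_v)$ is so for every central vertex $v$.
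\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction and motivation}

\subsection{Motivation}
The \emph{finite residual} $\Res(G)$ of a group $G$ is the intersection of its subgroups of finite index, and $G$ is \emph{residually finite} (RF) if $\Res(G)=\{1\}$. For finitely generated groups, residual finiteness passes from $G$ to $\Aut(G)$ by a theorem of Baumslag \cite{baumslag}, but Bumagin and Wise \cite{bw} showed that it need not pass to $\Out(G)$. Positive results go back to Grossman \cite{grossman}. They now cover right angled Artin groups (Minasyan \cite{raags}, Charney and Vogtmann \cite{cv}), finitely generated RF groups with more than one end (Minasyan and Osin \cite{mo}) and virtually compact special groups (Antol\'in, Minasyan and Sisto \cite{ams}).

We are concerned with graph products. Let $\Gamma$ be a finite simplicial graph and let $\mathcal{G}=\{G_v\mid v\in V\Gamma\}$ be a family of non-trivial groups. The \emph{graph product} $G=\Gamma\mathcal{G}$ is obtained from the free product of the $G_v$ by making $G_u$ commute with $G_v$ for every edge $\{u,v\}$. For $X\subseteq V\Gamma$ we write $G_X$ for the subgroup generated by the $G_v$ with $v\in X$. A vertex is \emph{central} if it is joined to every other vertex. If $C$ is the set of central vertices, then
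\begin{equation}\label{splitting}
G=G_{V\Gamma\setminus C}\times G_C,\qquad G_C=\prod_{v\in C}G_v .
\end{equation}
For any groups $A,B$ we regard $\Out(A)\times\Out(B)$ as a subgroup of $\Out(A\times B)$ in the natural way. Thus a necessary condition for $\Out(G)$ to be RF is that $\Out(G_v)$ is RF for all $v\in C$.

\subsection{Ferov's condition}
Suppose that the vertex groups are finitely generated and RF. Ferov \cite[Theorem 1.3]{ferov} proved that $\Out(G)$ is RF when $C=\emptyset$. To allow central vertices he assumed that their groups are \emph{inner automorphism separable} (IAS), meaning that each non-inner automorphism remains non-inner in some finite characteristic quotient. Under this assumption $\Out(G)$ is again RF \cite[Corollary 1.4]{ferov}. There is a parallel result for residually $p$-finite groups, with a condition called $p$-IAS \cite[Theorem 1.6, Corollary 1.7]{ferov}.

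Ferov asked whether $\Out(A\times B)$ is RF whenever $A$ and $B$ are finitely generated RF groups with RF outer automorphism groups \cite[Question 8.1]{ferov}. A positive answer would allow one to replace IAS by the necessary condition above. The difficulty is that a finite quotient of $\Out(A)$ need not come from a finite quotient of $A$, so there is no evident way to extend it to a subgroup of finite index in $\Out(A\times B)$.

\subsection{Statement of results}
We call two groups \emph{almost coprime} if, up to isomorphism, only finitely many perfect groups are direct factors of both. Our first result replaces the IAS condition by necessary and sufficient ones.

\begin{theorem}\label{main}
Let $G=\Gamma\mathcal{G}$ be a graph product of non-trivial finitely generated RF groups over a finite graph, and let $C$ be the set of central vertices.
\begin{enumerate}
\item[(i)] We have $\Res(\Out(G))=\Res(\Out(G_C))$. In particular, $\Out(G)$ is RF if and only if $\Out(G_C)$ is RF.
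\item[(ii)] If the groups $G_v$, $v\in C$, are pairwise almost coprime, then
\[ \Res(\Out(G))=\prod_{v\in C}\Res(\Out(G_v)). \]
In particular, $\Out(G)$ is RF if and only if $\Out(G_v)$ is RF for every $v\in C$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) is mild, as the next statement illustrates.

\begin{corollary}\label{classes}
In the setting of Theorem \ref{main}, suppose that each of the groups $G_v$, $v\in C$, with at most one exception, is directly indecomposable, residually solvable or linear. Then $\Out(G)$ is RF if and only if $\Out(G_v)$ is RF for every $v\in C$.
\end{corollary}

Theorem \ref{main} is deduced in Section \ref{sec-graph} from Ferov's theorem for $C=\emptyset$ and the following result, proved in Section \ref{sec-direct}. Nothing is assumed about the centres of the factors, which may be infinitely generated.

\begin{theorem}\label{direct}
If $A_1,\dots,A_r$ are pairwise almost coprime finitely generated RF groups, then
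\[ \Res(\Out(A_1\times\dots\times A_r))=\Res(\Out(A_1))\times\dots\times\Res(\Out(A_r)). \]
\end{theorem}

In Section \ref{sec-p} we show that, for the virtual statement about residually $p$-finite groups, Ferov's condition can be removed altogether.

\begin{theorem}\label{main-p}
Let $p$ be a prime and let $G=\Gamma\mathcal{G}$ be a graph product of non-trivial finitely generated residually $p$-finite groups over a finite graph. Then $\Out(G)$ is virtually residually $p$-finite if and only if $\Out(G_v)$ is virtually residually $p$-finite for every central vertex $v$.
\end{theorem}

One might now expect the hypothesis of Theorem \ref{main}(ii) to be superfluous. It is not, and the condition on $G_C$ in part (i) cannot even be tested on proper subproducts. The case $r=2$ of the next theorem answers \cite[Question 8.1]{ferov} in the negative.

\begin{theorem}\label{counter}
For every $r\geq2$ there are finitely generated RF groups $A_1,\dots,A_r$ such that $\Out(\prod_{j\in J}A_j)$ is RF for every proper subset $J\subset\{1,\dots,r\}$, but $\Out(A_1\times\dots\times A_r)$ is not RF.
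\end{theorem}

Together with Theorem \ref{main}, this identifies the graphs for which the necessary condition is always sufficient.

\begin{corollary}\label{graphs}
For a finite graph $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Out(\Gamma\mathcal{G})$ is RF for every family $\mathcal{G}$ of non-trivial finitely generated RF groups such that $\Out(G_v)$ is RF at each central vertex $v$;
\item[(b)] $\Gamma$ has at most one central vertex.
\end{enumerate}
\end{corollary}

The proofs of the positive results use the classical description of automorphisms of a direct product by matrices of homomorphisms, and the normal endomorphisms familiar from the Krull--Schmidt theorem. Automorphisms of direct products have been analysed in this way for centreless groups by Johnson \cite{johnson}, for finite groups by Bidwell, Curran and McCaughan \cite{bcm}, and for virtually solvable minimax groups by Der\'e and Vandermeersch \cite{dv}. The groups in Theorem \ref{counter} are alternating subgroups of topological full groups of non-minimal subshifts. They are relatives of B.~H.~Neumann's groups \cite{neumann}, and they reflect the fact, due to Grigorchuk and Medynets \cite{gm}, that topological full groups of minimal subshifts are approximable by finite groups. Their construction, in Sections \ref{sec-alt} and \ref{sec-counter}, relies on work of Matui \cite{matui}, of Giordano, Putnam and Skau \cite{gps}, of Bezuglyi and Medynets \cite{bm} and of Krieger \cite{krieger}.

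\section{Perfect direct factors}\label{sec-factors}

We write $G'$ for the commutator subgroup of $G$ and $G^{\ab}=G/G'$; abelian quotients are written additively. For $n\geq1$, let $\Aut(G,n)$ be the group of automorphisms acting trivially on $G^{\ab}/nG^{\ab}$. It is a normal subgroup of $\Aut(G)$ containing $\Inn(G)$, and it has finite index if $G$ is finitely generated.

For $G=A\times B$, let $\cS\leq\Aut(G)$ be the subgroup of automorphisms preserving both $AZ(G)$ and $BZ(G)$. The aim of this section is the following.

\begin{proposition}\label{finite-index}
If $A$ and $B$ are almost coprime finitely generated RF groups, then $\cS$ has finite index in $\Aut(A\times B)$.
\end{proposition}

Recall that a direct factor of $G$ is also a direct factor of every subgroup containing it. By \emph{indecomposable} we mean non-trivial and directly indecomposable.

\begin{lemma}\label{perfect}
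Let $G$ be a group.
\begin{enumerate}
\item[(i)] If $G=G_1\times\dots\times G_r$ and $P$ is a perfect direct factor of $G$, then $P=[P,G_1]\times\dots\times[P,G_r]$, and $[P,G_i]$ is a perfect direct factor of $G_i$.
\item[(ii)] Distinct indecomposable perfect direct factors of $G$ commute.
\item[(iii)] If $G$ is finitely generated and RF, then only finitely many direct factors of $G$ are isomorphic to a given indecomposable perfect group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $P=[P,G]=\prod_i[P,G_i]$, and $[P,G_i]\leq G_i$. So $[P,G_i]$ is a direct factor of $P$, hence a perfect direct factor of $G$ lying in $G_i$.

(ii) If $P,Q$ are two such factors and $[P,Q]\neq\{1\}$, then (i) gives $P=[P,Q]=Q$.

(iii) Suppose that the given group $P$ does occur as a direct factor. Then it has a non-trivial finite quotient $F$. For each direct factor $P_1\cong P$ choose a homomorphism $G\to F$ mapping $P_1$ onto $F$. By (ii) it sends any other direct factor isomorphic to $P$ onto a perfect central subgroup of $F$, that is, to $\{1\}$. So the homomorphism determines $P_1$, and there are only finitely many homomorphisms $G\to F$.
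\end{proof}

The next lemma shows that the parts of $A$ and $B$ exchanged by an automorphism from a suitable congruence subgroup are perfect direct factors.

\begin{lemma}\label{exchange}
Let $G=A\times B$ be finitely generated. There is $n\geq1$ such that, for every $\phi\in\Aut(G,n)$, the subgroups $[B,\phi(A)]$ and $[A,\phi(B)]$ are perfect direct factors of $G$.
\end{lemma}
\begin{proof}
Let $W=G/Z(G)G'$ and let $n\geq2$ be a multiple of the orders of the torsion subgroups of $W$ and of $G^{\ab}$. By symmetry it is enough to treat $P=[B,X]$, where $X=\phi(A)$. Let $\pi_A,\pi_B\in\End(G)$ be the projections, and put $\pi_X=\phi\pi_A\phi^{-1}$ and $\eta=\pi_B\pi_X$.

Any projection $\pi$ of a direct decomposition satisfies $\pi[x,y]=[\pi x,y]=[x,\pi y]$. Consequently
\[ \eta[x,y]=[\eta x,y]=[\pi_Xx,\pi_By]=\pi_X\pi_B[x,y]\qquad(x,y\in G). \]
Thus $\pi_B$ and $\pi_X$ commute on $G'$, and $\eta$ restricts to a retraction of $G'$ onto $P$. Moreover $[\eta^2x,y]=[\eta x,y]$ for all $y$, so $\eta^2x\in(\eta x)Z(G)$. As $\eta$ preserves $Z(G)$, it induces an idempotent endomorphism of $W$.

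Since $\phi\in\Aut(G,n)$ and $\pi_B\pi_A$ is trivial, $\eta(G^{\ab})\subseteq nG^{\ab}$. Hence $U=\eta(W)$ satisfies $U=\eta(U)\subseteq\eta(nW)=nU$. So $U$ is finite of order prime to $n$, and the choice of $n$ gives $U=0$. It follows that $\eta(G^{\ab})$ lies in the image of $Z(G)$ in $G^{\ab}$. It also lies in $nG^{\ab}$, so it is free abelian and lifts to $Z(G)$. We obtain a homomorphism $\xi\colon G\to Z(G)$ inducing the same endomorphism of $G^{\ab}$ as $\eta$.

Now $\eta_1(x)=\eta(x)\xi(x)^{-1}$ defines a homomorphism $G\to G'$ that agrees with $\eta$ on $G'$. Therefore $\eta\eta_1$ is a retraction of $G$ onto the normal subgroup $P$, and $G=P\times N$ with $N=\ker(\eta\eta_1)$. Finally $P\leq G'=P'\times N'$, so $P=P'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite-index}]
Put $G=A\times B$ and let $\mathcal{P}$ be the class of perfect groups isomorphic to a direct factor of $A$ and to a direct factor of $B$. This class is closed under taking direct factors and has finitely many isomorphism types. Its members are finitely generated and RF, hence Hopfian, so none of them is isomorphic to a proper direct factor of itself. It follows that each member is a product of finitely many indecomposable members. By Lemma \ref{perfect}(iii), only finitely many direct factors of $G$ belong to $\mathcal{P}$.

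Take $n$ from Lemma \ref{exchange} and let $\phi\in\Aut(G,n)$. Put $X=\phi(A)$, $Y=\phi(B)$, $P=[B,X]$ and $Q=[A,Y]$. The direct factor $P$ of $G$ lies in both $B$ and $X\cong A$, so $P\in\mathcal{P}$. Similarly $Q\in\mathcal{P}$. Hence there are finitely many possibilities for the pair $(P,Q)$.

We claim that this pair determines $XZ(G)$ and $YZ(G)$. Write $A=Q\times A_1$, so that $A_1'=C_A(Q)'$ and $A'=Q\times A_1'$. As $Q\leq Y$ commutes with $X$, we have $[A,X]=[A_1,X]\leq A_1\cap A'=A_1'$. Since also $A'=[A,Y]\times[A,X]=Q\times[A,X]$, we get $[A,X]=A_1'$. Therefore
\[ X'=[A,X]\times[B,X]=C_A(Q)'\times P . \]
It remains to note that $XZ(G)=\{g\in G\mid[g,G]\leq X'\}$. The argument for $Y$ is the same.

Thus the pair $(AZ(G),BZ(G))$ has a finite orbit under $\Aut(G,n)$, and its stabiliser $\cS$ has finite index in $\Aut(G)$.
\end{proof}

\section{Direct products of almost coprime groups}\label{sec-direct}

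Let $G=A\times B$ be finitely generated and put $\cS(n)=\cS\cap\Aut(G,n)$. Every $\phi\in\cS$ has the form
\begin{equation}\label{matrix}
\phi(a,b)=(\alpha(a)\delta(b),\,\gamma(a)\beta(b)),
\end{equation}
with $\alpha\in\End(A)$, $\beta\in\End(B)$ and homomorphisms $\gamma\colon A\to Z(B)$ and $\delta\colon B\to Z(A)$. The endomorphism $\alpha$ preserves $Z(A)$. It induces automorphisms of $A'=(AZ(G))'$ and of $A/Z(A)\cong AZ(G)/Z(G)$. However, $\alpha$ need not be an automorphism, and $\phi\mapsto\alpha$ need not be multiplicative, as one sees already for $A=B=\Z$.

We now correct both defects, the second one only modulo $d$-th powers. Let $V_A$ denote the quotient of $A^{\ab}$ by its torsion subgroup, and let $\Aut(A)^d$ be the subgroup of $\Aut(A)$ generated by all $d$-th powers.

\begin{proposition}\label{rho}
Let $G=A\times B$ be finitely generated. There are an integer $c\geq1$ and a map $\rho_A\colon\cS(c)\to\Aut(A)$ such that:
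\begin{enumerate}
\item[(i)] if $\phi=\alpha\times\beta\in\cS(c)$ and $\alpha$ acts trivially on $V_A$, then $\rho_A(\phi)=\alpha$;
\item[(ii)] for every $d\geq1$, the map $\rho_A$ induces a homomorphism $\cS(cd)\to\Aut(A)/\Aut(A)^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $V=V_A$, let $q\colon A\to V$ be the quotient map, and put $L=q(Z(A))$. As $V$ is free abelian of finite rank, there are homomorphisms $s\colon L\to Z(A)$ and $\theta\colon V\to L$, and an integer $m\geq1$, such that $qs$ is the identity of $L$ and $\theta|_L$ is multiplication by $m$. Let $t$ be the order of the torsion subgroup of $G^{\ab}$ and set $c=2tm^2$.

Let $H$ be the abelian group of all homomorphisms $A\to Z(A)$ that factor through $q$, written additively. For $\alpha\in\End(A)$ and $\xi\in H$, denote by $\alpha+\xi$ the endomorphism $a\mapsto\alpha(a)\xi(a)$. We have $\xi\alpha\in H$, and also $\alpha\xi\in H$ if $\alpha$ preserves $Z(A)$. Both compositions are additive in $\xi$. A bar will denote the induced endomorphism of $V$.

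\emph{Definition of $\rho_A$.} Let $\phi\in\cS(cd)$ be as in \eqref{matrix}. For $x\in L$ we have $x-\bar\alpha x\in L\cap cdV$. Applying $\theta$ gives $m(x-\bar\alpha x)\in cdL$, so $x-\bar\alpha x\in2dmL$. Hence $(1-\bar\alpha)|_L=mu$ for a unique $u\in\End(L)$, and $u\in2d\End(L)$. Put
\[ \zeta_\phi=su\theta q\in2dH,\qquad\rho_A(\phi)=\alpha+\zeta_\phi . \]
This definition does not depend on $d$. If $\bar\alpha=1$ then $u=0$, which gives (i).

We check that $\rho_A(\phi)$ is an automorphism. On $L$ it acts as $\bar\alpha+mu=1$. On $V/L$ it acts as $\alpha$ does, and this map is onto because $V/L$ is a quotient of $A/Z(A)$. So $\rho_A(\phi)$ is surjective on $V$. On the torsion subgroup of $A^{\ab}$ it acts as $\alpha$ does, and $\alpha$ acts trivially there because $cA^{\ab}$ is torsion-free. Thus $\rho_A(\phi)$ induces a surjective, hence bijective, endomorphism of $A^{\ab}$. On $A'$ it agrees with $\alpha$, which is bijective on $A'$. Therefore $\rho_A(\phi)\in\Aut(A)$.

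\emph{Multiplicativity.} Let $\phi,\phi_1\in\cS(cd)$, and denote the entries of $\phi_1$ by $\alpha_1,\beta_1,\gamma_1,\delta_1$. Then
\[ \rho_A(\phi\phi_1)=\alpha\alpha_1+\delta\gamma_1+\zeta_{\phi\phi_1},\qquad
\rho_A(\phi)\rho_A(\phi_1)=\alpha\alpha_1+\alpha\zeta_{\phi_1}+\zeta_\phi\,\rho_A(\phi_1). \]
The map $A\to B^{\ab}$ induced by $\gamma_1$ has image in $cdB^{\ab}\subseteq2d(tB^{\ab})$, and $tB^{\ab}$ is free abelian. So this map is $2d$ times a homomorphism that factors through $V$. Since $\delta$ factors through $B^{\ab}$, we get $\delta\gamma_1\in2dH$. The terms involving $\zeta$ also lie in $2dH$. Consequently
\[ \rho_A(\phi\phi_1)=(1+2d\xi)\,\rho_A(\phi)\rho_A(\phi_1)\quad\text{for some }\xi\in H. \]
The automorphism $1+2d\xi$ acts trivially on $L$, because all values of $\rho_A$ do. As $V$ is torsion-free, $\bar\xi(L)=0$. Since $\bar\xi(V)\subseteq L$, we get $\bar\xi^2=0$. As $\xi$ factors through $V$, this implies $\xi^3=0$. The endomorphism $\omega=1+2\xi-2(d-1)\xi^2$ therefore satisfies
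\[ \omega^d=1+2d\xi-2d(d-1)\xi^2+4\binom d2\xi^2=1+2d\xi . \]
In particular $\omega$ is an automorphism and $1+2d\xi\in\Aut(A)^d$. This proves (ii).
\end{proof}

By (i), the map $\rho_A$ sends inner automorphisms to inner automorphisms. We will write $[\phi]$ for the outer class of an automorphism $\phi$.

\begin{lemma}\label{congruence}
Let $\mathcal{C}$ be the class of all finite groups or of all finite $p$-groups, and let $A,B$ be finitely generated residually-$\mathcal{C}$ groups. Suppose that $\phi\in\Aut(A\times B)$ induces an inner automorphism on every characteristic quotient of $A\times B$ lying in $\mathcal{C}$. Then $\phi=\alpha\times\beta$, where $\alpha\in\Aut(A)$ and $\beta\in\Aut(B)$ act trivially on $V_A$ and $V_B$.
\end{lemma}
\begin{proof}
Put $G=A\times B$. Each $N\unlhd G$ with $G/N\in\mathcal{C}$ contains a characteristic subgroup with quotient in $\mathcal{C}$, namely the intersection of its finitely many images under $\Aut(G)$. So $\phi(N)=N$. Both $A$ and $B$ are intersections of such subgroups $N$, hence $\phi=\alpha\times\beta$. For a suitable prime $p$, the automorphism $\phi$ acts trivially on $G^{\ab}/p^jG^{\ab}$ for all $j$, and therefore on $V_A\oplus V_B$.
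\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
By Lemma \ref{perfect}(i), a common perfect direct factor of $A_1\times\dots\times A_{r-1}$ and $A_r$ is a product $P_1\times\dots\times P_{r-1}$, where $P_i$ is a common perfect direct factor of $A_i$ and $A_r$. So these two groups are almost coprime, and by induction it suffices to treat a product $G=A\times B$ of two factors.

The finite residual of a subgroup lies in that of the ambient group, which gives one inclusion. Conversely, let $[\phi]\in\Res(\Out(G))$. Then $\phi$ is inner on every finite characteristic quotient of $G$, so $\phi=\alpha\times\beta$ as in Lemma \ref{congruence}. Let $f\colon\Out(A)\to F$ be a homomorphism to a finite group, and let $d=|F|$. By Proposition \ref{rho}, the map $\psi\mapsto f([\rho_A(\psi)])$ is a homomorphism $\cS(cd)/\Inn(G)\to F$. Its kernel has finite index in $\Out(G)$ by Proposition \ref{finite-index}, so it contains $[\phi]$. Since $\rho_A(\phi)=\alpha$, we get $f([\alpha])=1$. Hence $[\alpha]\in\Res(\Out(A))$, and likewise $[\beta]\in\Res(\Out(B))$.
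\end{proof}

\section{Graph products of residually finite groups}\label{sec-graph}

We use the following facts from Green's thesis \cite{green}. For $X,Y\subseteq V\Gamma$ we have $G_X\cap G_Y=G_{X\cap Y}$, and $G_X$ is the graph product over the full subgraph on $X$. Graph products of RF groups are RF, and graph products of residually $p$-finite groups are residually $p$-finite. If $\link(v)$ is the set of neighbours of $v$ and $\st(v)=\link(v)\cup\{v\}$, then
\begin{equation}\label{amalgam}
G=G_{\st(v)}*_{G_{\link(v)}}G_{V\Gamma\setminus\{v\}},\qquad G_{\st(v)}=G_v\times G_{\link(v)} .
\end{equation}

\begin{lemma}\label{full}
If $\Gamma$ has no central vertices, then every direct factor of $G=\Gamma\mathcal{G}$ has the form $G_X$ with $X\subseteq V\Gamma$. In particular, $G$ has finitely many direct factors.
\end{lemma}
\begin{proof}
Let $G=P\times Q$ and fix a vertex $v$. We claim that $P$ or $Q$ lies in $G_{\link(v)}$. Consider the Bass--Serre tree of \eqref{amalgam} and its vertex $o$ with stabiliser $G_{\st(v)}$. Every edge at $o$ has stabiliser $G_{\link(v)}$. So an element of $G_{\st(v)}\setminus G_{\link(v)}$ fixes no vertex other than $o$, and its centraliser fixes $o$.

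Take $1\neq a\in G_v$ and write $a=xy$ with $x\in P$, $y\in Q$. Both $x$ and $y$ centralise $a$, so they lie in $G_{\st(v)}$. They do not both lie in $G_{\link(v)}$; say $x$ does not. Then $Q$ fixes $o$ and, being normal, it fixes every vertex in the orbit of $o$. This orbit has more than one vertex because $v$ is not central. Hence $Q$ fixes an edge at $o$, which proves the claim.

Let $X=\{v\in V\Gamma\mid Q\leq G_{\link(v)}\}$. Then $Q\leq\bigcap_{v\in X}G_{V\Gamma\setminus\{v\}}=G_{V\Gamma\setminus X}$, and in the same way the claim gives $P\leq G_X$. Since $G=PQ$ and $G_X\cap G_{V\Gamma\setminus X}=\{1\}$, we get $P=G_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The full subgraph on $V\Gamma\setminus C$ has no central vertices. The group $G_0=G_{V\Gamma\setminus C}$ is finitely generated and RF, and $\Out(G_0)$ is RF by \cite[Theorem 1.3]{ferov}. By Lemma \ref{full}, the groups $G_0$ and $G_C$ are almost coprime. Applying Theorem \ref{direct} to $G=G_0\times G_C$ gives (i), and applying it to $G_C=\prod_{v\in C}G_v$ then gives (ii).
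\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
It suffices to show that a group $B$ of one of the listed types has finitely many perfect direct factors. This is clear if $B$ is directly indecomposable or residually solvable. Let $B\leq\mathrm{GL}_n(k)$, where $k$ is a field, and let $P_1,\dots,P_l$ be pairwise commuting non-trivial perfect subgroups. The centralisers of $P_1\cup\dots\cup P_i$ in the matrix algebra form a strictly decreasing chain of subspaces, so $l\leq n^2$. Hence every perfect direct factor of $B$ is a product of indecomposable ones, and by Lemma \ref{perfect}(ii) there are at most $n^2$ of those.
\end{proof}

\section{Graph products of residually $p$-finite groups}\label{sec-p}

Fix a prime $p$. We will use P.~Hall's theorem \cite[5.3.3]{robinson}: the automorphisms of a finite $p$-group that act trivially on its Frattini quotient form a $p$-group.

\begin{proposition}\label{direct-p}
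Let $A,B$ be finitely generated residually $p$-finite groups. Then $\Out(A\times B)$ is virtually residually $p$-finite if and only if $\Out(A)$ and $\Out(B)$ are.
\end{proposition}
\begin{proof}
The property passes to subgroups, which gives necessity. Conversely, put $G=A\times B$ and choose residually $p$-finite normal subgroups of finite index $O_A\unlhd\Out(A)$ and $O_B\unlhd\Out(B)$. Let $d$ be a multiple of $p$ and of both indices. In Proposition \ref{rho} we may replace $c$ by any multiple, so we may use the same $c$ for $\rho_A$ and for the analogous map $\rho_B$. The set
\[ \Delta=\{\psi\in\cS(cd)\mid[\rho_A(\psi)]\in O_A,\ [\rho_B(\psi)]\in O_B\} \]
is the kernel of a homomorphism from $\cS(cd)$ to a finite group, and it contains $\Inn(G)$. A residually $p$-finite group has no non-trivial perfect subgroups, so $A$ and $B$ are almost coprime. By Proposition \ref{finite-index}, $\Delta$ has finite index in $\Aut(G)$. We show that $\Delta/\Inn(G)$ is residually $p$-finite.

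Let $\phi\in\Delta\setminus\Inn(G)$. Suppose first that $\phi$ is non-inner on a characteristic quotient $\overline G$ that is a finite $p$-group. As $\Delta\leq\Aut(G,p)$, the image of $\Delta$ in $\Out(\overline G)$ is a $p$-group, and $\phi$ survives in it.

Otherwise $\phi=\alpha\times\beta$ as in Lemma \ref{congruence}, and we may assume that $\alpha=\rho_A(\phi)$ is not inner. Choose a homomorphism $f\colon O_A\to F$ with $|F|=p^j$ and $f([\alpha])\neq1$. Put $\Delta_j=\Delta\cap\Aut(G,cdp^j)$. The group $\Delta$ acts on the finite abelian group $G^{\ab}/cdp^jG^{\ab}$, with kernel $\Delta_j$. The action is trivial on the $p'$-component and on the Frattini quotient of the $p$-component. So $\Delta/\Delta_j$ is a finite $p$-group.

The image of $\Aut(A)^{dp^j}$ in $\Out(A)$ is generated by $p^j$-th powers of elements of $O_A$, so it lies in $\ker f$. By Proposition \ref{rho}, $\psi\mapsto f([\rho_A(\psi)])$ is a homomorphism $\Delta_j\to F$. Its kernel $N$ contains $\Inn(G)$ but not $\phi$. The finitely many conjugates of $N$ in $\Delta$ are normal subgroups of $p$-power index in $\Delta_j$. Their intersection is a normal subgroup of $p$-power index in $\Delta$ that contains $\Inn(G)$ but not $\phi$.
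\end{proof}

\begin{proof}[Proof of Theorem \ref{main-p}]
The group $G_{V\Gamma\setminus C}$ is finitely generated and residually $p$-finite, and its outer automorphism group is virtually residually $p$-finite by \cite[Theorem 1.6]{ferov}. Apply Proposition \ref{direct-p} repeatedly to the decomposition \eqref{splitting}.
\end{proof}

\section{Alternating groups of subshifts}\label{sec-alt}

A \emph{subshift} is a non-empty closed subset $\Sigma$ of $\mathcal{A}^{\Z}$, with $\mathcal{A}$ finite, that is invariant under the shift $(Tx)_i=x_{i+1}$. A finite disjoint union of subshifts is regarded as a subshift by making the alphabets disjoint. Two subshifts are \emph{conjugate} if there is a homeomorphism between them commuting with $T$.

\subsection{Definition and finite generation}
Let $U\subseteq\Sigma$ be a clopen set such that $T^{-1}U$, $U$ and $TU$ are pairwise disjoint. Let $\sigma_U$ be the homeomorphism that equals $T$ on $T^{-1}U\cup U$, equals $T^{-2}$ on $TU$, and fixes all other points. We denote by $\Alt(\Sigma)$ the group generated by all the $\sigma_U$. The following properties will be used freely.
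\begin{itemize}
\item Every $g\in\Alt(\Sigma)$ has the form $g(x)=T^{n(x)}x$ with $n\colon\Sigma\to\Z$ continuous.
\item For a subshift $\Sigma_1\subseteq\Sigma$, restriction maps $\Alt(\Sigma)$ onto $\Alt(\Sigma_1)$. Indeed, a set $U\subseteq\Sigma_1$ as above is the intersection of $\Sigma_1$ with a small clopen neighbourhood of $U$ in $\Sigma$, and this neighbourhood has the same disjointness property.
\item If $W\subseteq\Sigma$ is clopen and invariant, then $\Alt(\Sigma)=\Alt(W)\times\Alt(\Sigma\setminus W)$.
\item A homeomorphism $h$ of $\Sigma$ commuting with $T$ normalises $\Alt(\Sigma)$, as $h\sigma_Uh^{-1}=\sigma_{hU}$.
\item If $\Sigma$ is a single orbit of length $q\geq5$, then $\Alt(\Sigma)$ is the alternating group of degree $q$.
\end{itemize}

The next lemma is due to Matui \cite[Section 5]{matui} for minimal subshifts. We repeat his argument, since we need it without minimality.

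\begin{lemma}\label{fg}
If $\Sigma$ has no points of period at most $4$, then $\Alt(\Sigma)$ is finitely generated.
\end{lemma}
\begin{proof}
By compactness, after passing to a higher block presentation we may assume that $x_i\neq x_j$ whenever $x\in\Sigma$ and $0<|i-j|\leq4$. An \emph{$m$-cylinder} is a set obtained by prescribing the coordinates in $[-m,m]$. Each $\sigma_U$ is a product of elements $\sigma_W$, where the $W$ are $m$-cylinders for some large $m$.

Let $W$ be an $m$-cylinder with $m\geq2$. Then $W=TU\cap T^{-1}V$, where $U,V$ are $(m-1)$-cylinders and $TU$, $T^{-1}V$ lie in the same $0$-cylinder $Z$. The sets $T^iZ$, $|i|\leq2$, are pairwise disjoint. So a cycle $(T^{-2}x,T^{-1}x,x)$ of $\sigma_U$ meets a cycle $(y,Ty,T^2y)$ of $\sigma_V$ only when $x=y\in W$. A computation with these two $3$-cycles gives $\sigma_W=\sigma_V\sigma_U^{-1}\sigma_V^{-1}\sigma_U$. By induction, the elements corresponding to the $1$-cylinders generate $\Alt(\Sigma)$.
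\end{proof}

\subsection{Sturmian subshifts}
We recall some classical facts; see \cite{mh}, \cite[Chapter 2]{lothaire} and \cite[Chapter 6]{fogg}. A sequence $x\in\{0,1\}^{\Z}$ is \emph{balanced} if the numbers of ones in any two subwords of equal length differ by at most $1$. Such a sequence has a \emph{slope} $\alpha\in[0,1]$, and each subword of length $n$ contains between $n\alpha-1$ and $n\alpha+1$ ones. Thus the slope is a continuous invariant function on the subshift of balanced sequences. This subshift has entropy zero, since the number of balanced words of length $n$ is polynomially bounded.

For irrational $\alpha$, the balanced sequences of slope $\alpha$ form an infinite minimal subshift $M_\alpha$, the \emph{Sturmian subshift}. Its group of continuous eigenvalues is generated by $e^{2\pi i\alpha}$. For rational $\alpha$ with reduced denominator $q$, we let $M_\alpha$ be the orbit of the balanced sequence $(\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor)_{n\in\Z}$, which has length $q$.

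For a minimal homeomorphism $T$ of a Cantor set $M$, the \emph{topological full group} $[[T]]$ consists of the homeomorphisms that agree locally with powers of $T$. We need the following results.
\begin{enumerate}
\item[(F1)] The group $[[T]]'$ is simple and is generated by the elements $\sigma_U$. The quotient $[[T]]/[[T]]'$ is the direct product of an elementary abelian $2$-group and the infinite cyclic group generated by the image of $T$ \cite[Sections 2, 4 and 5]{matui}.
\item[(F2)] Every isomorphism $[[T_1]]'\to[[T_2]]'$ is induced by a homeomorphism of the underlying spaces. If one exists, then $T_1$ is conjugate to $T_2^{\pm1}$ \cite[Section 5]{bm}.
\item[(F3)] The normaliser of $[[T]]$ in the homeomorphism group of $M$ is generated by $[[T]]$ and the homeomorphisms $h$ with $hTh^{-1}=T^{\pm1}$ \cite[Section 5]{gps}.
\item[(F4)] Every homeomorphism of a Sturmian subshift commuting with $T$ is a power of $T$; see for instance \cite{ck}.
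\end{enumerate}

\begin{lemma}\label{sturmian}
For irrational $\alpha\in(0,\frac12)$, the groups $\Alt(M_\alpha)$ are infinite, simple and pairwise non-isomorphic. The group $\Out(\Alt(M_\alpha))$ is RF, and conjugation by $T$ represents an element of infinite order in it.
\end{lemma}
\begin{proof}
The first assertion follows from (F1), (F2) and the description of the eigenvalues. Let $M=M_\alpha$ and let $N$ be the normaliser of $\Alt(M)$ in the homeomorphism group of $M$. A homeomorphism centralising $\Alt(M)$ preserves the support of each $\sigma_U$. Every point is the intersection of the supports containing it, so such a homeomorphism is trivial. By (F2) we get $\Out(\Alt(M))\cong N/\Alt(M)$.

The group $[[T]]$ consists of the homeomorphisms that agree locally with elements of $\Alt(M)$, so $N$ normalises $[[T]]$. By (F3) and (F4), the index of $[[T]]$ in $N$ is at most $2$. The remaining assertions now follow from (F1).
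\end{proof}

\subsection{Admissible subshifts}
We call a subshift $\Sigma$ \emph{admissible} if the following hold:
\begin{enumerate}
\item[(A1)] $\Sigma$ is the union of its minimal subshifts, which we call \emph{components}, and each component is an intersection of clopen invariant subsets of $\Sigma$;
\item[(A2)] the finite components are open, have at least $5$ points each, and have dense union;
\item[(A3)] each infinite component is conjugate to $M_\alpha$ for some irrational $\alpha\in(0,\frac12)$.
\end{enumerate}
Finite disjoint unions of admissible subshifts are admissible. If $\Sigma$ is admissible, then $\Alt(\Sigma)$ is finitely generated by Lemma \ref{fg}. It is RF, since it acts faithfully on the union of the finite components.

For a component $M$, let $N_M$ be the kernel of $\Alt(\Sigma)\to\Alt(M)$. We say that $M$ is \emph{rare} if only finitely many components $M_1$ satisfy $\Alt(M_1)\cong\Alt(M)$. All finite components are rare.

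\begin{lemma}\label{kernels}
Let $\Sigma$ be admissible and let $H=\Alt(\Sigma)$.
\begin{enumerate}
\item[(i)] Each element of $N_M$ is trivial on some clopen invariant neighbourhood of $M$.
\item[(ii)] The subgroups $N_M$ are exactly the normal subgroups of $H$ with non-abelian simple quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $M$ is finite, it is itself such a neighbourhood. Otherwise write $g\in N_M$ as $g(x)=T^{n(x)}x$. Since $M$ has no periodic points, $n$ vanishes on $M$. By (A1) and compactness, the open set $n^{-1}(0)$ contains a clopen invariant neighbourhood of $M$.

(ii) Each $H/N_M$ is non-abelian and simple. Conversely, suppose that $H/N$ is non-abelian and simple. For each clopen invariant set $W$, exactly one of $\Alt(W)$ and $\Alt(\Sigma\setminus W)$ lies in $N$. The sets $W$ with $\Alt(\Sigma\setminus W)\leq N$ therefore form an ultrafilter in the Boolean algebra of clopen invariant sets. By compactness their intersection contains a component $M$. Every clopen invariant neighbourhood of $M$ belongs to the ultrafilter, so $N_M\leq N$ by (i). As $H/N_M$ is simple, $N=N_M$.
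\end{proof}

\begin{lemma}\label{local}
Let $\Sigma$ be admissible, let $H=\Alt(\Sigma)$ and let $[\phi]\in\Res(\Out(H))$.
\begin{enumerate}
\item[(i)] The automorphism $\phi$ preserves $\Alt(W)$ for every clopen invariant set $W$, and it preserves $N_M$ for every component $M$.
\item[(ii)] The induced automorphism $\phi_M$ of $\Alt(M)$ is inner for every rare component $M$.
\item[(iii)] If $\phi_M$ is inner for every component $M$, then $\phi$ is inner.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be rare. By Lemma \ref{kernels}(ii), the stabiliser of $N_M$ has finite index in $\Out(H)$, so $[\phi]$ lies in the finite residual of this stabiliser. The stabiliser maps to $\Out(\Alt(M))$, which is either finite or RF by Lemma \ref{sturmian}. Hence $\phi$ preserves $N_M$ and $\phi_M$ is inner. This gives (ii).

By (A2), $\Alt(W)$ is the intersection of the $N_M$ over the finite components $M$ outside $W$, so $\phi$ preserves it. By Lemma \ref{kernels}(i), every $N_M$ is a union of subgroups $\Alt(W)$. This gives (i).

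For (iii), let $S$ be a finite generating set of $H$. For each $M$ there is $g\in H$ such that $\phi(s)$ and $gsg^{-1}$ agree on $M$ for all $s\in S$. By Lemma \ref{kernels}(i) they agree on a clopen invariant neighbourhood of $M$. By compactness there are a partition of $\Sigma$ into clopen invariant sets $W_1,\dots,W_k$ and elements $g_i\in\Alt(W_i)$ such that $\phi(s)=g_isg_i^{-1}$ on $W_i$ for all $s\in S$. Then $\phi$ is conjugation by $g_1\cdots g_k$.
\end{proof}

\section{Direct products whose outer automorphism groups are not residually finite}\label{sec-counter}

The idea of the construction is as follows. We take a Cantor set of Sturmian subshifts, cut it into $r$ pieces in infinitely many ways, and give one piece from each cutting to each of the $r$ factors. The full product then contains infinitely many copies of the entire family, and permuting them destroys residual finiteness. In a proper subproduct a dense set of slopes occurs only finitely often, and these slopes detect all outer automorphisms.

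\subsection{A Cantor set of slopes}
Let $I=[\frac1{10},\frac15]$ and let $\Sigma_I$ be the subshift of all balanced sequences with slope in $I$. It has no points of period at most $4$, so $\Pi=\Alt(\Sigma_I)$ has a finite generating set $S$. For a map $w\colon S\to\Pi$, put
\[ J_w=\{\alpha\in I\setminus\Q\mid\text{there is }g\in\Pi\text{ with }w(s)=gsg^{-1}\text{ on }M_\alpha\text{ for all }s\in S\}. \]

\begin{lemma}\label{generic}
There is a Cantor set $K\subseteq I\setminus\Q$ such that $J_w\cap K$ is closed for every $w$.
\end{lemma}
\begin{proof}
Suppose that an element $x\mapsto T^{n(x)}x$ of $\Pi$ is trivial on $M_\alpha$, where $\alpha$ is irrational. Then $n$ vanishes on $M_\alpha$, which is the full preimage of $\alpha$ under the slope map. By compactness, $n$ vanishes on all sequences with slope close to $\alpha$. Hence each $J_w$ is open in $I\setminus\Q$, and its boundary there is closed and nowhere dense. There are countably many maps $w$. By the Baire category theorem, the complement in $I\setminus\Q$ of all these boundaries is a dense $G_\delta$ subset of $I$. Any Cantor set $K$ inside it has the required property.
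\end{proof}

Fix such a set $K$. Choose a sequence of distinct rationals in $I$ whose set of accumulation points is exactly $K$, and let $Y$ be the union of $K$ and this sequence. Then $Y$ is compact and totally disconnected, and its rational points are isolated and dense in $Y$. For a non-empty clopen set $X\subseteq Y$ put
\[ \Sigma(X)=\bigcup_{\alpha\in X}M_\alpha\subseteq\Sigma_I . \]

This is an admissible subshift. It is closed because the slope is continuous, the rational points of $X$ are isolated, and $M_\alpha$ contains all balanced sequences of slope $\alpha$ when $\alpha$ is irrational. Condition (A1) follows by taking preimages of clopen subsets of $X$. If rationals $\alpha_k\in X$ converge to $\alpha\in K$, then the limit points of the orbits $M_{\alpha_k}$ form a non-empty closed invariant subset of $M_\alpha$, hence all of $M_\alpha$. This gives the density in (A2), and the other conditions are clear. Note also that $\Sigma(X)$ has entropy zero and has at most $q^2$ points of least period $q$.

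\subsection{Assembling infinitely many subshifts}
Fix an irrational $\beta\in(\frac14,\frac12)$ and put $\Omega=M_\beta$. We will use Krieger's embedding theorem \cite{krieger}, \cite[Section 10.1]{lm}. It states that a subshift $\Sigma_1$ is conjugate to a subshift of a mixing shift of finite type $\Sigma_2$, provided that $\Sigma_1$ has smaller entropy than $\Sigma_2$ and, for each $q$, has no more points of least period $q$ than $\Sigma_2$.

\begin{lemma}\label{assemble}
Let $X_1,X_2,\dots$ be clopen subsets of $Y$, each meeting $K$. There is an admissible subshift
\[ \Sigma=\Omega\sqcup W_1\sqcup W_2\sqcup\cdots \]
in which each $W_i$ is clopen, invariant and conjugate to $\Sigma(X_i^\circ)$, where $X_i^\circ$ is obtained from $X_i$ by deleting finitely many rationals.
\end{lemma}
\begin{proof}
Let $\Omega_n$ be the shift of finite type consisting of the sequences whose subwords of length $n$ all occur in $\Omega$. These shifts decrease and have intersection $\Omega$. As $\Omega$ is minimal and infinite, $\Omega_n$ is irreducible and infinite, so it has positive entropy. It is mixing: otherwise $\Omega_n$, and therefore $\Omega$, would factor onto a non-trivial finite orbit, whereas no non-trivial root of unity is an eigenvalue of $\Omega$. Hence the number of points of least period $q$ in $\Omega_n$ grows exponentially, and exceeds $q^2$ for all large $q$.

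Given $n_i$, delete from $X_i$ the rationals with small denominators. Krieger's theorem then yields a copy $W_i\subseteq\Omega_{n_i}$ of $\Sigma(X_i^\circ)$. No component of $W_i$ is conjugate to $\Omega$, so $W_i\cap\Omega=\emptyset$ by minimality of $\Omega$. By compactness we can choose $n_{i+1}>n_i$ with $W_i\cap\Omega_{n_{i+1}}=\emptyset$. Start with $n_1=1$ and continue inductively.

The union $\Sigma$ is closed, since it equals $\bigcap_i(W_1\cup\dots\cup W_i\cup\Omega_{n_{i+1}})$. The sets $W_i$ are pairwise disjoint and clopen in $\Sigma$, and $\Omega$ is the intersection of their complements. The closure of $\bigcup_iW_i$ meets $\Omega$ in a non-empty invariant set, so it contains $\Omega$. Conditions (A1)--(A3) now follow from the same conditions for the $W_i$.
\end{proof}

\subsection{The groups}
Fix $r\geq2$. Choose pairwise disjoint countable dense subsets $D_1,\dots,D_r$ of $K$, and enumerate each of them. For every $i\geq1$ choose a partition into clopen sets
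\[ Y=X_{i,1}\sqcup\dots\sqcup X_{i,r} \]
such that $X_{i,j}$ contains the first $i$ points of $D_j$. For each $j$, apply Lemma \ref{assemble} to the sequence $(X_{i,j})_{i\geq1}$. This gives an admissible subshift $\Sigma_j=\Omega\sqcup\bigsqcup_iW_{i,j}$, where $W_{i,j}$ is identified with $\Sigma(X_{i,j}^\circ)$. The groups
\[ A_j=\Alt(\Sigma_j),\qquad j=1,\dots,r, \]
are finitely generated and RF.

\begin{proposition}\label{proper}
For each $j$, the group $\Out(\prod_{l\neq j}A_l)$ is RF.
\end{proposition}
\begin{proof}
The product is $H=\Alt(\Sigma)$, where $\Sigma=\bigsqcup_{l\neq j}\Sigma_l$ is admissible. Let $[\phi]\in\Res(\Out(H))$. By Lemma \ref{local}(iii), it suffices to show that $\phi_M$ is inner for every component $M$.

If $\alpha$ is the $m$-th point of $D_j$ and $l\neq j$, then $\alpha\notin X_{i,l}$ for all $i\geq m$. By Lemma \ref{sturmian}, every copy of $M_\alpha$ in $\Sigma$ is therefore rare. The $r-1$ copies of $\Omega$ and the finite components are rare too. By Lemma \ref{local}(ii), $\phi_M$ is inner for all these components.

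Each remaining component lies in some $W=W_{i,l}$. Put $X=X_{i,l}^\circ$, so that $W$ is identified with $\Sigma(X)\subseteq\Sigma_I$. The automorphism $\phi$ preserves $\Alt(W)$, and restriction maps $\Pi$ onto $\Alt(W)$. For $s\in S$ choose $w(s)\in\Pi$ whose restriction to $W$ is $\phi(s|_W)$. For $\alpha\in K\cap X$, the automorphism induced by $\phi$ on $\Alt(M_\alpha)$ is inner if and only if $\alpha\in J_w$. So the closed set $J_w\cap K$ contains $D_j\cap X$, which is dense in $K\cap X$. Hence $K\cap X\subseteq J_w$, and $\phi_M$ is inner for all components $M\subseteq W$.
\end{proof}

\begin{proposition}\label{whole}
The group $\Out(A_1\times\dots\times A_r)$ is not RF.
\end{proposition}
\begin{proof}
The product is $G=\Alt(\Sigma)$, where $\Sigma=\bigsqcup_j\Sigma_j$. The sets $E_i=W_{i,1}\sqcup\dots\sqcup W_{i,r}$ are pairwise disjoint, clopen and invariant. Each $E_i$ is a copy of $\Sigma(Y_i)$, where $Y_i$ is obtained from $Y$ by deleting finitely many rationals. Let $\tau_i$ be the homeomorphism that equals $T^2$ on $E_i$ and fixes all other points, and let $k_i\in\Out(G)$ be the class of conjugation by $\tau_i$. On an infinite component of $E_1$, the homeomorphism $\tau_1\tau_2^{-1}$ acts as $T^2$. So $k_1\neq k_2$ by Lemma \ref{sturmian}.

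Let $f\colon\Out(G)\to F$ be a homomorphism to a finite group, and choose $n\geq5$ with $n!/2>|F|$. For $i\leq n$, let $E_i^*\subseteq E_i$ be the copy of $\Sigma(Y_1\cap\dots\cap Y_n)$. Let $\tau_i^*$ equal $T^2$ on $E_i^*$ and fix all other points. The set $E_i\setminus E_i^*$ consists of finitely many finite components, and $T^2$ is an even permutation of each of them. Hence $\tau_i(\tau_i^*)^{-1}\in G$, so $\tau_i^*$ also represents $k_i$.

The alternating group of degree $n$ acts on $\Sigma$ by permuting the mutually conjugate clopen sets $E_1^*,\dots,E_n^*$. This action commutes with $T$ and permutes the $\tau_i^*$ accordingly. We obtain a homomorphism from the alternating group to $\Out(G)$ whose image contains an element conjugating $k_1$ to $k_2$. By simplicity and the choice of $n$, this image lies in $\ker f$. Therefore $f(k_1)=f(k_2)$. As $f$ was arbitrary, $k_1k_2^{-1}$ is a non-trivial element of $\Res(\Out(G))$.
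\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
If $J$ is a proper subset of $\{1,\dots,r\}$ and $j\notin J$, then $\Out(\prod_{l\in J}A_l)$ embeds in $\Out(\prod_{l\neq j}A_l)$. The theorem now follows from Propositions \ref{proper} and \ref{whole}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
By Theorem \ref{main}(i), (b) implies (a). If $\Gamma$ has two central vertices, assign to them the groups $A_1,A_2$ from Theorem \ref{counter} with $r=2$, and assign $\Z$ to all other vertices. Every vertex group has RF outer automorphism group, but $\Out(\Gamma\mathcal{G})$ contains $\Out(A_1\times A_2)$ and is not RF.
\end{proof}

\begin{remark}
\normalfont
Direct products of finitely generated RF groups that are IAS are again IAS \cite[Corollary 2.6]{ferov}, so some $A_j$ is not IAS. The group $\Out(A_j)$ is RF, and it is infinite because the homeomorphism equal to $T$ on $W_{1,j}$ and trivial elsewhere represents an element of infinite order. Thus the hypothesis on central vertices in Corollary \ref{classes} admits groups that \cite[Corollary 1.4]{ferov} does not. Such a group $A_j$ is also an example of the kind asked for in \cite[Question 8.2]{ferov}.
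\end{remark}

\section{Open questions}

By Theorem \ref{direct}, the two groups in any counterexample to Ferov's question must share infinitely many perfect direct factors. Our construction gives no control over presentations, and we have not settled the following.

\begin{question}
Are there finitely presented RF groups $A,B$ such that $\Out(A)$ and $\Out(B)$ are RF but $\Out(A\times B)$ is not?
\end{question}

The proof of Theorem \ref{counter} depends on the factors being different and on each of them having its own set of rare slopes. It leaves two natural special cases open.

\begin{question}
Let $A$ be a finitely generated RF group with $\Out(A)$ RF. Is $\Out(A\times A)$ RF? Is $\Out(A\times B)$ RF for every finitely generated RF group $B$ that is IAS?
\end{question}

\end{document}
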